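\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thms}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lp}{\triangle_H}
\newcommand{\rg}{\mathfrak{R}}
\newcommand{\rgv}{\widehat{\mathfrak{R}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hladky's eigenvalue bound]{A short proof of Hladky's bound for the
first eigenvalue of the horizontal Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Hladky's Lichnerowicz-type estimate for step 2 sub-Riemannian
manifolds from three divergences and a trace of the Jacobi identity. The
computation corrects a sign and recovers a torsion term missing from the
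original. An example shows that the estimate is false without this term.
\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian $d$-manifold with $\mathrm{Ric}\geq\rho>0$, the spectral
gap of the Laplacian is at least $\rho d/(d-1)$, by a theorem of Lichnerowicz
\cite{Lich}. Analogues for pseudohermitian manifolds are due to Greenleaf
\cite{Greenleaf} and to Li and Luk \cite{LiLuk}. Baudoin and Garofalo \cite{BG}
obtained a sub-Riemannian version from a curvature-dimension inequality.

In \cite{Hladky}, Hladky gave an estimate in which the vertical complement need
neither be integrable nor preserve the horizontal metric. His proof starts from
the pointwise Bochner formulas of \cite{HladkyConn}, evaluates a mixed Ricci
term by the Bianchi identity, and removes the error terms by repeated
integration by parts. Later estimates also rest on Bochner or Weitzenb\"ock
formulas, and they restrict the complement. It is spanned by symmetries in
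Baudoin and Kim \cite{BK}, metric preserving in Berge and Grong \cite{BeGr},
and integrable in Baudoin and Yang \cite{BY}. Our aim is a short direct proof
of Hladky's theorem, with none of these restrictions.

\begin{thms}
Let $M$ be a closed sub-Riemannian manifold of horizontal rank $d$, with a
vertically rigid metric extension. Suppose that for some $0\leq x<1$ and
$\rho_1,\rho_2>0$,
\[ \cR^x(W,W)\geq\rho_1|W_H|^2+\rho_2|W_V|^2\qquad\text{for all }W\in TM. \]
Then the first positive eigenvalue of $-\lp$ satisfies
\[ \lambda_1\geq\frac{\rho_1-m}{(1-x)\frac{d-1}{d}+\omega},\qquad
   m=\inf_{s>4\gamma/3}\Big(s\omega+\frac{\chi}{s}+\frac{\psi}{s^2}\Big). \]
\end{thms}

The curvature $\cR^x$ and the torsion constants $\omega,\chi,\psi$ come from
\cite{Hladky} and are defined below. Compactness and vertical rigidity are the
standing assumptions that permit integration by parts there. Our statement
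differs from the one printed in \cite{Hladky} (we refer throughout to the arXiv
version) by two corrections.
\begin{itemize}
\item The infimum in \cite{Hladky} is over all $s>0$. Our constant
$\gamma\geq0$ vanishes exactly when the extension is $V$-normal, and then the
two infima coincide. Otherwise $\gamma$ bounds a term that is dropped in
\cite{Hladky}, and the printed theorem can fail. A counterexample is given in
Section~\ref{S:counter}.
\item One term of the tensor defining $\chi$ has the opposite sign in
\cite{Hladky}, owing to a slip in an integration by parts. This term vanishes
for totally rigid extensions. See Remark~\ref{R:compare} and
Section~\ref{S:sign}.
\end{itemize}

The main simplification is in the vertical identity, which we read off from the
Jacobi identity for a horizontal frame field and the two components of
$\nabla f$. Curvature never enters it, so there is no mixed Ricci term to
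evaluate. The horizontal divergences of the torsion, which in \cite{Hladky}
arise from three sources and then cancel, do not enter it either. The
horizontal identity is a weighted sum of two divergences. No Bochner formula or
curvature-dimension inequality has to be established first.

The other ingredients have earlier sources. Integrating $\dv\nabla_XX$ is
Yano's classical device \cite{Yano}. Integrated forms of \eqref{E:div2} and
\eqref{E:div3}, and the weight $\lambda+s$ of Section~\ref{S:GE}, occur in
\cite{Hladky}; for the first see also \cite{BK}. Joining separate horizontal
and vertical identities by the Cauchy--Schwarz inequality follows \cite{BeGr}.

The proof occupies Sections~\ref{S:CP} and~\ref{S:GE}. The examples in
Section~\ref{S:EX} serve only to justify the corrections.

\section{Computation}\label{S:CP}

Let $(M,g)$ be a closed Riemannian manifold with an orthogonal splitting
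$TM=HM\oplus VM$ into bundles of positive rank, and let $d$ be the rank of
$HM$. We regard $g$ as an extension of the sub-Riemannian metric $g|_{HM}$.
Local orthonormal frames of $HM$ and $VM$ are written $E_i$ and $U_a$.
\emph{Repeated indices are summed}, and integrals are over $M$ with respect to
the Riemannian measure. All tensors are built from the following connection.

\begin{theorem}[{\cite[Section 2]{HladkyConn}}]\label{T:conn}
Exactly one metric connection $\nabla$ makes $HM$ and $VM$ parallel and has
torsion $T$ satisfying $T(HM,HM)\subseteq VM$, $T(VM,VM)\subseteq HM$ and
\[ \ip{T(E_i,U_a)}{E_j}=\ip{T(E_j,U_a)}{E_i},\qquad
   \ip{T(E_i,U_a)}{U_b}=\ip{T(E_i,U_b)}{U_a}. \]
\end{theorem}

Our conventions are $T(W,W')=\nabla_WW'-\nabla_{W'}W-[W,W']$ and
$R(W,W')=[\nabla_W,\nabla_{W'}]-\nabla_{[W,W']}$. The horizontal Laplacian is
$\lp f=\ip{\nabla_{E_i}\nabla f}{E_i}$.

\begin{definition}
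The rigidity form is
\[ \rg(W)=\ip{T(E_i,W)}{E_i}+\ip{T(U_a,W)}{U_a}, \]
and $\rgv$ is its dual vector field. The extension is \emph{vertically rigid}
if $\rg$ vanishes on $HM$, and \emph{totally rigid} if $\rg=0$. It is
\emph{$V$-normal} if $T(HM,VM)\subseteq HM$, which implies vertical rigidity.
\end{definition}

We assume vertical rigidity from now on. Thus $\rgv$ is vertical and
$\rg(W)=\ip{T(E_i,W)}{E_i}$ for every $W$. The Riemannian divergence is
\begin{equation}\label{E:div}
\begin{split}
\dv W&=\ip{[E_i,W]}{E_i}+\ip{[U_a,W]}{U_a}\\
     &=\ip{\nabla_{E_i}W}{E_i}+\ip{\nabla_{U_a}W}{U_a}-\rg(W).
\end{split}
\end{equation}
In particular $\lp f=\dv(\nabla f)_H$.

\begin{definition}\label{D:tensors}
For $X\in HM$ and $Z\in VM$, the BG-curvature and the two distortion tensors
are given by
\begin{align*}
\cR^x(X+Z,X+Z)
 &=(1-x)\big(\ip{R(E_i,X)X}{E_i}-\ip{T(E_i,T(E_i,X))}{X+Z}\big)\\
 &\quad+(1+x)\ip{(\nabla_{E_i}T)(X,E_i)}{Z}\\
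 &\quad+\tfrac{1+3x}{4}\textstyle\sum_{i,j}\ip{T(E_i,E_j)}{Z}^2,\\[3pt]
\cT_1(Z,X)
 &=\ip{T(E_i,T(Z,X))-(\nabla_XT)(E_i,Z)}{E_i}\\
 &\quad+\ip{T(Z,T(X,E_i))}{E_i}+4\ip{T(E_i,T(E_i,Z))}{X},\\[3pt]
\cT_2(X,X)
 &=2\textstyle\sum_{i,a}\ip{T(X,U_a)}{E_i}^2+\ip{(\nabla_{U_a}T)(X,U_a)}{X}\\
 &\quad-\ip{T(X,\rgv)}{X}.
\end{align*}
\end{definition}

These are the tensors of \cite{Hladky} written out in a frame, except for the
sign of the very last term.

Fix $f\in C^\infty(M)$ and split $F=\nabla f$ into its horizontal part $X$ and
its vertical part $Z$. Introduce the matrices
\begin{gather*}
P_{ia}=\ip{\nabla_{E_i}Z}{U_a},\qquad Q_{ia}=\ip{T(E_i,X)}{U_a},\qquad
J_{ij}=\ip{T(E_i,E_j)}{Z},\\
A_{ia}=\ip{T(E_i,U_a)}{X}=\ip{T(X,U_a)}{E_i},\\
B_{ia}=\ip{T(E_i,U_a)}{Z}=\ip{T(E_i,Z)}{U_a},
\end{gather*}
and write $P\cdot Q=P_{ia}Q_{ia}$, $|P|^2=P\cdot P$, and so on. As $F$ is a
gradient, $\ip{\nabla_WF}{W'}-\ip{\nabla_{W'}F}{W}=-\ip{T(W,W')}{F}$. Therefore
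\begin{equation}\label{E:hess}
\ip{\nabla_{U_a}X}{E_i}=(P+A+B)_{ia},\qquad
\ip{\nabla_{E_i}X}{E_j}=S_{ij}-\tfrac12J_{ij},
\end{equation}
where $S$ is symmetric with trace $\lp f$.

\begin{theorem}\label{T:H}
For $0\leq x<1$,
\[ \int\cR^x(F,F)=(1-x)\int\big((\lp f)^2-|S|^2\big)+2\int P\cdot Q. \]
\end{theorem}

\begin{proof}
By the definition of curvature,
$\nabla^2_{E_i,X}X=\nabla^2_{X,E_i}X+R(E_i,X)X-\nabla_{T(E_i,X)}X$. With
\eqref{E:div} and \eqref{E:hess} this gives
\begin{equation}\label{E:div1}
\begin{split}
\dv\nabla_XX
 &=\ip{\nabla^2_{E_i,X}X}{E_i}+\ip{\nabla_{E_i}X}{E_j}\ip{\nabla_{E_j}X}{E_i}\\
 &=X\lp f+\ip{R(E_i,X)X}{E_i}-Q\cdot(P+A+B)+|S|^2-\tfrac14|J|^2.
\end{split}
\end{equation}
Here $Q\cdot(A+B)=\ip{T(E_i,T(E_i,X))}{F}$. By the product rule and
\eqref{E:hess},
\begin{equation}\label{E:div2}
\dv\big(\ip{T(X,E_i)}{Z}E_i\big)
 =\ip{(\nabla_{E_i}T)(X,E_i)}{Z}+\tfrac12|J|^2-P\cdot Q.
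\end{equation}
Adding $1-x$ times \eqref{E:div1} to $1+x$ times \eqref{E:div2} shows that
\[ \cR^x(F,F)+(1-x)\big(X\lp f+|S|^2\big)-2P\cdot Q \]
is the divergence of a globally defined vector field. Integrate, using
$\int X\lp f=-\int(\lp f)^2$.
\end{proof}

The second identity controls $P$.

\begin{theorem}\label{T:V}
We have
\[ \int|P|^2=\int\big(-Z\lp f+|B|^2+\cT_1(Z,X)+\cT_2(X,X)\big). \]
\end{theorem}

\begin{proof}
For a vector field $W$ put $\delta W=\ip{[E_i,W]}{E_i}=\dv W_H-\rg(W)$.
Expanding $[E_i,W]$ in the frame gives
\begin{align*}
\ip{[[E_i,W],W']}{E_i}=-W'\delta W&+\ip{[E_i,W]}{E_j}\ip{[E_j,W']}{E_i}\\
 &+\ip{[E_i,W]}{U_a}\ip{[U_a,W']}{E_i}.
\end{align*}
The middle term is symmetric in $W$ and $W'$. It therefore cancels when we pair
the Jacobi identity $[E_i,[Z,X]]=[[E_i,Z],X]-[[E_i,X],Z]$ with $E_i$, leaving
\begin{align*}
\delta[Z,X]-Z\delta X+X\delta Z
 &=\ip{[E_i,Z]}{U_a}\ip{[U_a,X]}{E_i}-\ip{[E_i,X]}{U_a}\ip{[U_a,Z]}{E_i}\\
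 &=(P-B)\cdot(P+2A+B)-\ip{T(Z,T(X,E_i))}{E_i}.
\end{align*}
For the second line we wrote each bracket in terms of $\nabla$ and $T$ and used
\eqref{E:hess}. Since $\delta X=\lp f$, $\delta Z=-\rg(Z)$ and
$\rg(\nabla_ZX)=0$, the left side equals
\[ \dv[Z,X]_H-Z\lp f+\rg(T(Z,X))-(\nabla_X\rg)(Z). \]
The two terms containing $\rg$ are the first two terms of $\cT_1(Z,X)$, whose
last term is $4A\cdot B$. Hence
\begin{equation}\label{E:jac}
\dv[Z,X]_H=Z\lp f+|P|^2-|B|^2-\cT_1(Z,X)+2A\cdot(P+B).
\end{equation}
Finally, \eqref{E:div}, \eqref{E:hess} and the product rule give
\begin{equation}\label{E:div3}
\begin{split}
\dv\big(\ip{T(X,U_a)}{X}U_a\big)
 &=\ip{(\nabla_{U_a}T)(X,U_a)}{X}+2A\cdot(P+A+B)\\
 &\qquad-\ip{T(X,\rgv)}{X}\\
 &=\cT_2(X,X)+2A\cdot(P+B).
\end{split}
\end{equation}
Subtract \eqref{E:div3} from \eqref{E:jac} and integrate.
\end{proof}

\section{General eigenvalue estimates}\label{S:GE}

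Suppose now that $0\leq x<1$, that $\rho_1,\rho_2>0$, and that
\begin{equation}\label{E:A}
\cR^x(W,W)\geq\rho_1|W_H|^2+\rho_2|W_V|^2\qquad\text{for all }W\in TM.
\end{equation}
Taking suprema over all points of $M$ and all unit vectors $Y\in HM$ and
$U\in VM$, set
\begin{align*}
\kappa&=\sup\textstyle\sum_{i,a}\ip{T(E_i,Y)}{U_a}^2, &
\omega&=\kappa/\rho_2,\\
\sigma&=\sup\cT_1(U,Y), & \psi&=\rho_2\sigma^2,\\
\gamma&=\sup\textstyle\sum_{i,a}\ip{T(E_i,U)}{U_a}^2, &
\chi&=\rho_2\sup\cT_2(Y,Y).
\end{align*}
Note that $\chi\geq0$. Indeed, by \eqref{E:div} the trace of $\cT_2$ is
\[ \cT_2(E_i,E_i)=2\textstyle\sum_{i,j,a}\ip{T(E_i,U_a)}{E_j}^2+\dv\rgv, \]
which has non-negative integral.

For vertical $W\neq0$, \eqref{E:A} shows that $W$ is not orthogonal to every
$[E_i,E_j]$. So $HM$ and its first brackets span $TM$. By H\"ormander's
subelliptic estimate \cite{Hor}, $\lp$ then has discrete spectrum and smooth
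eigenfunctions.

Let $\lp f=-\lambda f$ with $\lambda>0$, and normalize so that $\int|X|^2=1$.
Then $\int(\lp f)^2=\lambda$ and $-Z\lp f=\lambda|Z|^2$. Let $z$ and $p$ be the
$L^2$ norms of $Z$ and $P$. Since $|S|^2\geq(\lp f)^2/d$, Theorems~\ref{T:H}
and~\ref{T:V} and the Cauchy--Schwarz inequality give
\begin{align}
\rho_1+\rho_2z^2&\leq(1-x)\tfrac{d-1}{d}\lambda+2\sqrt{\kappa}\,p,
  \label{E:one}\\
p^2&\leq(\lambda+\gamma)z^2+\sigma z+\chi/\rho_2.\label{E:two}
\end{align}
Let $s>4\gamma/3$. As $\sigma z\leq sz^2/4+\sigma^2/s$, inequality
\eqref{E:two} implies $\rho_2p^2\leq(\lambda+s)\rho_2z^2+\chi+\psi/s$. Thus
\[ 2\sqrt{\kappa}\,p\leq\omega(\lambda+s)+\frac{\rho_2p^2}{\lambda+s}
   \leq\omega\lambda+\rho_2z^2+s\omega+\frac{\chi}{s}+\frac{\psi}{s^2}. \]
When this is inserted in \eqref{E:one}, the terms $\rho_2z^2$ cancel. Taking
the infimum over $s$ proves the theorem of the introduction.

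\begin{theorem}\label{T:main}
If $M$ is closed, $g$ is vertically rigid and \eqref{E:A} holds, then
\[ \lambda_1\geq\frac{\rho_1-m}{(1-x)\frac{d-1}{d}+\omega},\qquad
   m=\inf_{s>4\gamma/3}\Big(s\omega+\frac{\chi}{s}+\frac{\psi}{s^2}\Big). \]
\end{theorem}

For $\gamma=0$, minimizing in $s$ recovers the special values listed in
\cite{Hladky}: $m=2\sqrt{\omega\chi}$ if $\cT_1=0$,
$m=(27\omega^2\psi/4)^{1/3}$ if $\cT_2=0$, and $m=0$ if both vanish. For
$\gamma>0$ our $m$ still equals Hladky's whenever his infimum is attained at
some $s\geq4\gamma/3$.

\begin{remark}\label{R:compare}
Both corrections originate in Theorem~\ref{T:V}. The term $|B|^2$ is present in
the pointwise Bochner formula quoted in \cite{Hladky}, but is lost from its
integrated form. It is retained in \cite{BeGr,BY}. The term
$\ip{T(X,\rgv)}{X}$ enters $\cT_2$ with a plus sign in \cite{Hladky}, because
\eqref{E:div} is applied there with the sign of $\rg$ reversed. The two
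versions of $\cT_2$ agree when $\rg$ vanishes on $VM$, as it does on
pseudohermitian manifolds and whenever $T(HM,VM)\subseteq VM$. In other cases
we make no claim about the estimate with the printed sign.
\end{remark}

\section{Examples}\label{S:EX}

\subsection{A warped torus}\label{S:sign}

The sign in $\cT_2$ can be checked by hand. On the $2$-torus let
$g=e^{2w(t)}dy^2+dt^2$, with $E=e^{-w}\partial_y$ horizontal and $U=\partial_t$
vertical. Then $T(E,U)=-w'E$, $\rgv=-w'U$, $B=0$, $\cT_1=0$ and
$\lp=e^{-2w}\partial_y^2$. Direct integration by parts gives
\[ -\int Z\lp f=\iint e^{-w}\big(f_{yt}^2-2w'f_yf_{yt}\big)\,dy\,dt
   =\int\Big(|P|^2-\big((w')^2-w''\big)|X|^2\Big). \]
Definition~\ref{D:tensors} yields $\cT_2(E,E)=(w')^2-w''$, as required. The
opposite sign would yield $3(w')^2-w''$.

\subsection{Torus bundles over $\mathbb{CP}^3$}\label{S:counter}

We construct closed, totally rigid manifolds $M_\ell$, $\ell>0$, with
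$\cT_1=\cT_2=0$. They satisfy \eqref{E:A} with $x=0$ and with
$\rho_1,\rho_2,\omega$ independent of $\ell$, yet $\lambda_1(M_\ell)\to0$ as
$\ell\to\infty$. An infimum over all $s>0$ would give $m=0$ and so a uniform
positive lower bound. Hence $\gamma$ cannot be omitted from
Theorem~\ref{T:main}.

Let $h$ be the Fubini--Study metric on $\mathbb{CP}^3$, with K\"ahler form
$\Omega$. Let $\Pi$ be an orthogonal projection of rank $2$ on $\mathbb{C}^4$,
put $u([\zeta])=|\Pi\zeta|^2/|\zeta|^2$, and choose a real $1$-form $\alpha$
with $d\alpha=i\partial\bar\partial u$. A real $(1,1)$-form $\eta$ on a
K\"ahler threefold satisfies
$*(\eta\wedge\Omega)=(\operatorname{tr}_\Omega\eta)\Omega-\eta$, as one sees by
diagonalizing $\eta$. So, with $\phi=-\operatorname{tr}_\Omega d\alpha$, the
form
\[ \beta=d\alpha+\phi\,\Omega=-*(d\alpha\wedge\Omega) \]
is coclosed.

Moreover $\beta$ and $\Omega$ are linearly independent at every point. To see
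this, fix a unit vector $\zeta$ and use the chart $v\mapsto[\zeta+v]$ on
$\zeta^\perp$. The complex Hessian of $u$ at $v=0$ is
$|\Pi v|^2-u([\zeta])|v|^2$. It is not a multiple of $|v|^2$, because
$\zeta^\perp$ meets both the image and the kernel of $\Pi$ non-trivially.

Let $\theta$ be the connection form of the Hopf bundle $S^7\to\mathbb{CP}^3$,
scaled so that $d\theta=\Omega$, and let $\xi$ be the field tangent to the
fibres with $\theta(\xi)=1$. For $\e>0$, equip
$M_\ell=S^7\times\mathbb{R}/\ell\mathbb{Z}$ with
\[ HM=\ker\theta\cap\ker(dt+\alpha),\qquad
   g=h+(dt+\alpha+\phi\theta)^2+\e^{-2}\theta^2. \]
Then $U_1=\partial_t$ and $U_2=\e(\xi-\phi\partial_t)$ form a commuting
orthonormal frame of $VM$. For horizontal lifts $X,Y$ of vector fields on
$\mathbb{CP}^3$ we have $[X,U_1]=0$ and $[X,U_2]=-\e(X\phi)U_1$. Let
$\nabla_XY$ be the lift of the Levi-Civita derivative, and put
\[ \nabla_{U_a}X=\nabla_{U_a}U_b=0,\qquad
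   \nabla_XU_1=\tfrac{\e}{2}(X\phi)U_2,\qquad
   \nabla_XU_2=-\tfrac{\e}{2}(X\phi)U_1. \]
This metric connection has $T(U_1,U_2)=0$ and
\begin{gather*}
T(X,Y)=\beta(X,Y)U_1+\e^{-1}\Omega(X,Y)U_2,\\
T(X,U_1)=\tfrac{\e}{2}(X\phi)U_2,\qquad T(X,U_2)=\tfrac{\e}{2}(X\phi)U_1.
\end{gather*}
It is therefore the connection of Theorem~\ref{T:conn}, and $\rg=0$. All values
of $T$ are vertical, so $\cT_1=\cT_2=0$. Since $\beta$ and $\Omega$ are
coclosed,
\begin{align*}
(\nabla_{E_i}T)(X,E_i)
 &=\tfrac{\e}{2}\beta(X,\nabla\phi)U_2-\tfrac12\Omega(X,\nabla\phi)U_1,\\
T(E_i,T(E_i,X))
 &=-\tfrac{\e}{2}\beta(X,\nabla\phi)U_2-\tfrac12\Omega(X,\nabla\phi)U_1.
\end{align*}
Thus for $W=X+bU_1+\e cU_2$,
\[ \cR^0(W,W)=\mathrm{Ric}_h(X,X)
   +\tfrac14\textstyle\sum_{i,j}(b\beta+c\Omega)(E_i,E_j)^2
   +\e^2c\,\beta(X,\nabla\phi). \]
The first two terms form a positive definite quadratic form in $(X,b,c)$,
uniformly over $\mathbb{CP}^3$. Fix $\e$ so small that the whole expression is
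positive definite. Then \eqref{E:A} holds, and none of the constants depends on
$\ell$.

On the other hand, $f=\cos(2\pi t/\ell)$ has mean zero, and $dt=-\alpha$ on
$HM$. The kernel of $\lp$ consists of the constants, so the Rayleigh quotient
of $f$ gives
\[ \lambda_1(M_\ell)\leq\frac{4\pi^2}{\ell^2}\max|\alpha|^2\longrightarrow0. \]

\end{document}
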